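\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[The full compressible Navier--Stokes system for all finite $p$]
{The full compressible Navier--Stokes system in critical Besov spaces: all finite Lebesgue exponents}
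\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study viscous heat-conducting compressible flows in $\R^n$, $n\ge2$, whose density, momentum and total energy lie in the critical Besov spaces built on $L^p$. Chikami and Danchin solved the Cauchy problem in Lagrangian coordinates for $1<p<2n$. We prove that the Eulerian system is locally well-posed in the sense of Hadamard for \emph{every finite} $p$, as soon as the initial temperature, which may be a measure, is bounded from below. No smallness is required. Without the lower bound, well-posedness holds for $1\le p<2n$. This range is sharp: apart from a degenerate choice of constitutive laws, the energy undergoes norm inflation for all $p\ge2n$. For barotropic fluids, prescribing the momentum instead of the velocity gives well-posedness for every finite $p$.
\end{abstract}

\maketitle

\section{Introduction}

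The motion of a viscous heat-conducting gas filling $\R^n$, $n\ge2$, is governed by
\begin{equation}\label{CNS}
\left\{\begin{aligned}
&\partial_t\rho+\Div m=0,\\
&\partial_tm+\Div(u\otimes m)=\Div\sigma,\\
&\partial_tE+\Div(uE)=\Div\big(\sigma u+k(\rho)\nabla\theta\big),\\
&(\rho,m,E)|_{t=0}=(\rho_0,m_0,E_0).
\end{aligned}\right.
\end{equation}
Here $\rho=1+a$ is the density, $u$ the velocity, $\theta$ the temperature, $m=\rho u$ the momentum and $E=\rho(\theta+|u|^2/2)$ the total energy. Denoting by $D(u)$ the symmetric part of $\nabla u$, the stress tensor and the pressure are
\[
\sigma=2\mu(\rho)D(u)+\big(\lambda(\rho)\Div u-P\big)\Id,\qquad P=\pi_0(\rho)+\theta\pi_1(\rho).
\]
As in \cite{CD}, the functions $\mu,\lambda,k,\pi_0,\pi_1$ are smooth on $(0,\infty)$, with $\mu>0$, $\nu:=\lambda+2\mu>0$ and $k>0$.

The state at infinity is $(\rho,u,\theta)=(1,0,0)$. We put no condition on $\pi_0(1)$, so that a gas whose absolute temperature $\Theta$ tends to some $L>0$ is also covered: set $\theta=\Theta-L$ and change $\pi_0$ into $\pi_0+L\pi_1$. The physical constraint $\Theta\ge0$ then reads $\theta\ge-L$. For the ideal gas, $\pi_1=R\rho$ and $\pi_0=L\pi_1$.

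\subsection{Aim of the paper}

System \eqref{CNS} is invariant under
\begin{equation}\label{scaling}
(\rho,u,\theta)(t,x)\longmapsto(\rho,\Lambda u,\Lambda^2\theta)(\Lambda^2t,\Lambda x),\qquad \pi_0\longmapsto\Lambda^2\pi_0 .
\end{equation}
We want to know for which $p$ it is well-posed in the $L^p$-based Besov spaces that are critical for this scaling.

\begin{definition}
Let $\dot\Delta_j=2^{jn}\phi(2^j\cdot)\,*$, $j\in\Z$, be a Littlewood--Paley decomposition (see \cite{BCD}). For $\beta\le n/p$, the space $\dot B^\beta_{p,1}$ consists of the tempered distributions $f=\sum_j\dot\Delta_jf$ such that $\sum_j2^{j\beta}\|\dot\Delta_jf\|_{L^p}<\infty$. We put $\Delta_j=\dot\Delta_j$ for $j\ge1$ and $\Delta_0=\Id-\sum_{j\ge1}\Delta_j$. The norm of $B^\beta_{p,1}$ is $\sum_{j\ge0}2^{j\beta}\|\Delta_jf\|_{L^p}$.
\end{definition}

The critical space for $(a,m,E)$, and also for $(a,u,\theta)$, is
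\[
\dot\cX_p:=\dot B^{\frac np}_{p,1}\times\dot B^{\frac np-1}_{p,1}\times\dot B^{\frac np-2}_{p,1}.
\]
It grows with $p$. When $p>n$, it is contained in
\[
\cX_p:=\dot B^{\frac np}_{p,1}\times B^{\frac np-1}_{p,1}\times B^{\frac np-2}_{p,1},
\]
which has the same regularity and asks less of the low frequencies.

The critical theory of \eqref{CNS} goes back to Danchin \cite{D01}. To our knowledge, the widest range of exponents is due to Chikami and Danchin \cite{CD}. Building on \cite{D14,DM}, they proved well-posedness of the Lagrangian system in $\dot\cX_p$ for $1<p<2n$. In Eulerian coordinates they obtained a unique solution in $\cC([0,T];\dot\cX_p)$ for $n\ge3$ and $1<p<n$. In the remaining cases with $1<p<2n$, they obtained a solution whose energy is not shown to stay in the space of the data. With the unknowns $(a,u,\theta)$, the problem is ill-posed when $n=3$ and $p>3$ \cite{CMZ}, when $n=p=3$ \cite{AI}, and when $n=2$ \cite{IO21}. These results do not decide what happens for $(a,m,E)$. In another direction, discontinuous densities are considered in \cite{FM}.

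For barotropic fluids with unknowns $(a,u)$, the threshold is $p=2n$. Below it, see \cite{D14} for existence and uniqueness and \cite{GYZ,DLLY} for continuous dependence. For $p\ge2n$, see \cite{CMZ,IO22} for ill-posedness. The momentum is used at low frequencies in the global results of \cite{GSY,CG}, still with $p<2n$. On the line, in mass Lagrangian coordinates, all finite $p$ are allowed \cite{D26}.

The role of $2n$ in the energy equation can be seen on a wave of frequency $\Lambda\gg1$ filling the unit ball. It has size one in $\dot\cX_p$ if $u\sim\Lambda^{1-n/p}$ and $\theta\sim\Lambda^{2-n/p}$. During its lifetime $\Lambda^{-2}$, the flux $u\theta$ transports a net energy of order $\Lambda^{1-2n/p}$. We shall show that this effect does destroy well-posedness for $p\ge2n$. However, a temperature that is bounded from below cannot oscillate in this way. Our main result is that for such temperatures there is no threshold at all.

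\subsection{Notation}

We write $f\lesssim g$ for $f\le Cg$, and $L^q_T(V)$ for $L^q(0,T;V)$. The divergence of a matrix field is $(\Div F)^j=\sum_i\partial_iF_{ij}$. The exponent $p\in[1,\infty)$ being fixed, we abbreviate
\[
B:=\dot B^{\frac np}_{p,1},\qquad B_\beta:=\dot B^{\frac np-\beta}_{p,1}\quad(\beta\ge0).
\]
The space $B$ is an algebra of continuous functions vanishing at infinity, in which $\cC_c^\infty$ is dense.

\subsection{Lagrangian coordinates}

Let $X$ be the flow of $u$ and $\bar f:=f\circ X$. Put
\[
X=\Id+\int_0^t\bar u\,d\tau,\quad \Gamma:=DX-\Id=\int_0^tD\bar u\,d\tau,\quad J:=\det DX,\quad A:=(DX)^{-1}.
\]
With $w:=\theta+|u|^2/2$, System \eqref{CNS} becomes $\bar\rho=\rho_0/J$ and
\begin{equation}\label{LAG}
\left\{\begin{aligned}
&\partial_t(\rho_0\bar u)=\Div(JA\bar\sigma),\\
&\partial_t(\rho_0\bar w)=\Div\big(JA(\bar\sigma\bar u+k(\bar\rho)\,{}^t\!A\nabla\bar\theta)\big),\\
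&(\rho_0\bar u,\rho_0\bar w)|_{t=0}=(m_0,E_0);
\end{aligned}\right.
\end{equation}
see Lemma \ref{l:transfer}. The function $\bar K:=\rho_0\bar w=J\bar E$ is the total energy along the flow introduced in \cite{CD}.

\subsection{Main results}

Let $n<p<\infty$ and $L\ge0$. We denote by $\cP_p(L)$ the set of $(a,m,E)\in\cX_p$ such that
\begin{equation}\label{cone}
\inf\rho>0,\qquad m\in L^2_{\rm loc},\qquad E-\frac{|m|^2}{2\rho}\ge-L\rho\quad\text{in }\mathcal D'(\R^n).
\end{equation}
The last condition says that $\theta\ge-L$. This convex set is endowed with the distance of $\cX_p$. By a \emph{strong solution} on $[0,T]$ we mean a triplet $(a,m,E)\in\cC([0,T];\cX_p)$ with $\inf\rho>0$ and $u,\theta\in\cC((0,T];B^{1+n/p}_{p,1})$, that satisfies the equations in the sense of distributions for $t>0$.

\begin{thm}\label{thm1}
Let $n<p<\infty$ and $L\ge0$. For each element of $\cP_p(L)$ there are a neighbourhood $\cU$ in $\cP_p(L)$ and a time $T>0$ with the following properties.
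\begin{enumerate}
\item Every datum in $\cU$ generates a strong solution of \eqref{CNS} on $[0,T]$, with $\nabla u,\theta\in L^1_T(B)$. The solution map is continuous from $\cU$ to $\cC([0,T];\cX_p)$.
\item Any strong solution with the same datum and with temperature bounded from below coincides with this one, as long as both are defined.
\item Let $\zeta:=\lambda+2\mu/n$ be the bulk viscosity. If $\zeta>0$, the temperature remains bounded from below. If $\zeta\ge0$ and $\pi_0=L\pi_1$, the solution remains in $\cP_p(L)$.
\end{enumerate}
\end{thm}

Below $2n$, and in particular for $p\le n$, no sign condition is needed.

\begin{thm}\label{thm2}
Let $1\le p<2n$. For each element of $\dot\cX_p$ with $\inf\rho_0>0$ there are a neighbourhood $\cU$ in $\dot\cX_p$ and a time $T>0$ such that, for every datum in $\cU$, System \eqref{CNS} has a unique solution with
\[
(a,m,E)\in\cC([0,T];\dot\cX_p),\qquad\inf\rho>0,\qquad\nabla u,\ \theta\in L^1_T(B).
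\]
The solution map is continuous for these norms.
\end{thm}

The range of Theorem \ref{thm2}, like that of \cite[Theorem 1.1]{CD}, cannot be extended to any $p\ge2n$.

\begin{thm}\label{thm3}
Assume that $(\pi_1(1),k'(1))\ne(-1,0)$. For all $\eps>0$ and $l\in\mathbb N$, there exist Schwartz functions $m_0,E_0$, a time $t_0\in(0,\eps)$ and a solution $(a,u,\theta)\in\cC([0,t_0];H^l)$ of \eqref{CNS} with $\rho_0=1$, such that
\[
\|(0,m_0,E_0)\|_{\dot\cX_{2n}}\le\eps\qquad\text{and}\qquad\|E(t_0)\|_{B^{-2}_{\infty,1}}\ge\eps^{-1}.
\]
The same holds for $\bar K$ in place of $E$, under the assumption $(\pi_1(1),k'(1))\ne(0,-k(1))$.
\end{thm}

For $p\ge2n$ we have $\dot\cX_{2n}\hookrightarrow\dot\cX_p\hookrightarrow\cX_p$ and $B^{n/p-2}_{p,1}\hookrightarrow B^{-2}_{\infty,1}$. Theorem \ref{thm3} thus gives norm inflation in both $\dot\cX_p$ and $\cX_p$. Its two assumptions hold if the pressure increases with the temperature, that is, if $\pi_1(1)>0$.

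The energy equation is the only obstruction, as our last result shows.

\begin{thm}\label{thm4}
Let $1\le p<\infty$ and consider the barotropic system, that is, the first two equations of \eqref{CNS} with $\pi_1=0$. For each $(a_0,m_0)\in\dot B^{n/p}_{p,1}\times\dot B^{n/p-1}_{p,1}$ with $\inf\rho_0>0$ there are a neighbourhood $\cU$ and a time $T>0$ such that every datum in $\cU$ generates a unique solution with
\[
(a,m)\in\cC\big([0,T];\dot B^{\frac np}_{p,1}\times\dot B^{\frac np-1}_{p,1}\big),\quad\inf\rho>0,\quad u\in L^2_T(B),\quad\nabla u\in L^1_T(B).
\]
The solution map is continuous for these norms.
\end{thm}

\begin{rem}
Let $\alpha>0$ be arbitrarily small. Theorem \ref{thm1}, with $p$ large, applies to all compactly supported $a_0\in\cC^\alpha$ with $\inf\rho_0>0$, $u_0\in L^{n+\alpha}$, and nonnegative measures $\theta_0$ giving mass $O(r^{n-2+\alpha})$ to balls of radius $r$. By contrast, the condition $p<2n$ requires more than half a derivative of the density.
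\end{rem}

\begin{rem}
For $p<2n$ it is equivalent to prescribe $m_0$ or $u_0$ in $\dot B^{n/p-1}_{p,1}$. For $p\ge2n$, multiplication by $\rho^{\pm1}$ is in general unbounded on that space. This is why Theorem \ref{thm4} does not contradict \cite{CMZ,IO22}.
\end{rem}

\begin{rem}
Theorem \ref{thm1} will be deduced from a well-posedness result in a Banach space, Theorem \ref{thmZ}, which provides a uniqueness class whatever the sign of $\zeta$. We do not treat $p=\infty$, and for $p\ge2n$ we do not claim that the homogeneous norm of $E$ is propagated at low frequencies.
\end{rem}

\subsection{Banach fixed point argument}\label{ss:fp}

We drop the bars and set
\[
\cL_1u:=\Div\big(2\mu(\rho_0)D(u)+\lambda(\rho_0)\Div u\,\Id\big),\qquad\cL_2w:=\Div\big(k(\rho_0)\nabla w\big).
\]
Then \eqref{LAG} reads
\begin{equation}\label{FP}
\left\{\begin{aligned}
&\partial_t(\rho_0u)-\cL_1u+\nabla\big(\pi_0(\rho_0)+\pi_1(\rho_0)w\big)=\Div N_1,\\
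&\partial_t(\rho_0w)-\cL_2w=\Div N_2,
\end{aligned}\right.
\end{equation}
where, by Taylor's formula in $\Gamma$,
\begin{equation}\label{N}
\begin{aligned}
N_1&=\Gamma\star\nabla u+\Gamma\star w+u\star u+\Gamma\star1,\\
N_2&=\Gamma\star\nabla w+u\star\nabla u+u\star w+u\star u\star u+u\star1.
\end{aligned}
\end{equation}
The star denotes multilinear expressions whose coefficients are smooth functions of $(\rho_0,\Gamma)$, for small $\Gamma$. The terms $\Gamma\star1$ and $u\star1$ are those that come from $\pi_0$.

The left-hand side of \eqref{FP} is triangular: one solves for $w$, then for $u$. Let $U=(u,w)$, let $U_L$ be the solution for $N=(N_1,N_2)=0$, and write \eqref{FP} as $U=U_L+\cT N(U)$ with $\cT$ linear. We shall use norms for $U$ and $N$ on $(0,T)$ that are nondecreasing in $T$, and for which the following holds near a given datum, uniformly in $T\le1$.
\begin{itemize}
\item[(F1)] $\cT$ is bounded, $U_L$ and $\cT$ are Lipschitz functions of the data, and for each datum $\|U_L\|\to0$ as $T\to0$.
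\item[(F2)] For small $U$ and $U'$, the map $N$ is Lipschitz with respect to $a_0\in B$, and
\[
\|N(U)-N(U')\|\lesssim\big(\|U\|+\|U'\|+\sqrt T\big)\|U-U'\|.
\]
\end{itemize}
Since $N(0)=0$, the map $U\mapsto U_L+\cT N(U)$ is then a contraction on a small ball, for small $T$ and all nearby data. Its fixed point is a Lipschitz function of the data, and $\|U\|\le2\|U_L\|$ on every $(0,t)\subset(0,T)$. Any other fixed point whose norm on $(0,t)$ tends to $0$ with $t$ agrees with it for small times.

Section \ref{s:lin} contains the linear estimates behind (F1). For $p\ge2n$ the energy flux cannot be controlled by Besov norms alone. We shall bound one of its factors in $L^p$ and the other in a Morrey space, and the Morrey bound will come from \eqref{cone}. The theorems are proved in Section \ref{s:proof}. Facts about function spaces and changes of variables are collected in the Appendix.

\section{A priori estimates for linear parabolic systems}\label{s:lin}

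Let $a_0\in B$ with $\inf\rho_0>0$, and let $\cL$ be $\cL_1$ or $\cL_2$. We study
\begin{equation}\label{LIN}
\partial_t(\rho_0v)-\cL v=\Div F,\qquad\rho_0v|_{t=0}=g
\end{equation}
on $(0,T)$, $T\le1$, without ever dividing the equation by $\rho_0$. Constants may depend on $\rho_0$, but not on $T$.

\subsection{The resolvent}

A Banach space $V\hookrightarrow\cS'$ will be called \emph{admissible} if
\begin{itemize}
\item[(A1)] $\|bf\|_V\lesssim\|b\|_B\|f\|_V$;
\item[(A2)] Fourier multipliers with $|\partial^\alpha\varsigma(\xi)|\le C_\alpha(1+|\xi|)^{-|\alpha|}$ for all $\alpha$ are bounded on $V$, with a norm controlled by the constants $C_\alpha$.
\end{itemize}
By \eqref{prod}, $B_\beta$ is admissible for $0\le\beta<\min(2n/p,n)$. Only finitely many admissible spaces will be used at a time. We put
\[
V^1:=\{v:\ v,\nabla v\in V\},\qquad V^{-1}:=\{f+\Div F:\ f,F\in V\},
\]
and $\Sigma_R:=\{z\in\mathbb C:\ |z|\ge R,\ |\arg z|\le3\pi/4\}$.

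\begin{prop}\label{p:res}
Let $V$ be admissible. There is $R\ge1$ such that $P_z:=z\rho_0-\cL$ is an isomorphism from $V^1$ to $V^{-1}$ for all $z\in\Sigma_R$, and $v=P_z^{-1}(f+\Div F)$ satisfies
\begin{equation}\label{res}
|z|^{1/2}\|v\|_V+\|\nabla v\|_V\lesssim|z|^{-1/2}\|f\|_V+\|F\|_V.
\end{equation}
For large $R$, the inverses obtained in two admissible spaces agree where both are defined.
\end{prop}

\begin{proof}
Endow $V^1$ with the norm on the left of \eqref{res}, and $V^{-1}$ with the quotient norm given by the right-hand side. Freeze the coefficients at a value $\rho_*$ in the closure of the range of $\rho_0$. The symbol of $P_z$ then has eigenvalues $z\rho_*+c|\xi|^2$ with $c\in\{\mu(\rho_*),\nu(\rho_*),k(\rho_*)\}$. Its inverse is homogeneous of degree $-2$ in $(|z|^{1/2},\xi)$, so (A2) gives the result on $\Sigma_1$, uniformly in $\rho_*$. By (A1) and a Neumann series, the result persists if each coefficient is perturbed by a function of norm at most some $\eps_0>0$ in $B$.

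Let $\chi\in\cC_c^\infty$ be equal to $1$ near $0$, and $\chi_{y,r}:=\chi((\cdot-y)/r)$. For all $b\in B$,
\[
\lim_{r\to0}\,\sup_y\|\chi_{y,r}\,(b-b(y))\|_B=0,\qquad\lim_{r\to\infty}\|(1-\chi_{0,r})b\|_B=0.
\]
Indeed, this is clear for $b\in\cC_c^\infty$ by the dilation invariance of $B$, and it extends by density because $\|\chi_{y,r}\|_B$ is bounded. Hence there are finitely many $\chi_i,\tilde\chi_i\in\R+\cC_c^\infty$ and constants $\rho_i$ such that $\sum\chi_i^2=1$, $\tilde\chi_i=1$ near the support of $\chi_i$, and
\[
\|\tilde\chi_i\,(b(\rho_0)-b(\rho_i))\|_B\le\eps_0\quad\text{for }b\in\{\Id,\mu,\lambda,k\}.
\]
The operator $P^i_z$ with coefficients $b(\rho_i)+\tilde\chi_i(b(\rho_0)-b(\rho_i))$ has a uniformly bounded inverse. Moreover $P_z\chi_i=P_z^i\chi_i$ and $\chi_iP_z=\chi_iP_z^i$. Therefore $Q_z:=\sum\chi_i(P^i_z)^{-1}\chi_i$ satisfies
\[
P_zQ_z=\Id+\sum_i[P_z^i,\chi_i](P^i_z)^{-1}\chi_i,\qquad Q_zP_z=\Id-\sum_i\chi_i(P^i_z)^{-1}[P_z^i,\chi_i].
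\]
Each commutator has the form $v\mapsto b_1\nabla v+\Div(b_2v)$ with $b_1,b_2\in B$ independent of $z$. Its norm from $V^1$ to $V^{-1}$ is thus $O(|z|^{-1/2})$, and a second Neumann series inverts $P_z$ for large $|z|$. The terms of both series do not depend on $V$, whence the last assertion.
\end{proof}

By \eqref{res}, the operator $\cL\rho_0^{-1}$ with domain $\rho_0V^1$ is sectorial on $V^{-1}$. It generates the analytic semigroup $\rho_0S(t)$ (see \cite[Chapter 2]{Lun}), where
\[
S(t):=\frac1{2\pi\mathrm i}\int_{\partial\Sigma_{R/t}}e^{tz}P_z^{-1}\,dz,\qquad0<t\le1.
\]
Write $\|v\|_{V,t}:=\|v\|_V+\sqrt t\,\|\nabla v\|_V$ and $\partial_t^{-1}:=\int_0^t$. Applying $\partial_t^i$ inserts $z^i$ in the integral, so \eqref{res} yields
\begin{equation}\label{S1}
\|\partial_t^iS(t)(f+\Div F)\|_{V,t}\lesssim t^{-i}\big(\|f\|_V+t^{-1/2}\|F\|_V\big),\qquad i=-1,0,1.
\end{equation}
We also have, for $\psi\in V^1$,
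\begin{equation}\label{S2}
S(t+t')=S(t)\rho_0S(t'),\qquad S(t)(\rho_0\psi)=\psi+\int_0^tS(\tau)\cL\psi\,d\tau.
\end{equation}
By the solution of \eqref{LIN} we mean
\[
v(t)=S(t)g+\int_0^tS(t-\tau)\Div F(\tau)\,d\tau.
\]
For $V=B_\beta$ the semigroup is strongly continuous. Hence, if $F\in L^1_T(V)$, any distributional solution in $L^1_T(V^1)$ is given by this formula.

\begin{rem}\label{r:lip}
By a Neumann series, \eqref{res} holds uniformly when the coefficients of $P_z$ are replaced by independent complex-valued functions close to them in $B$, and $P_z^{-1}$ depends holomorphically on these functions. All the estimates below are then uniform as well. By Cauchy's formula, the corresponding solution operators are locally Lipschitz functions of $a_0\in B$.
\end{rem}

\subsection{Estimates in $L^1$ with respect to time}

The idea of deriving $L^1$ maximal regularity from resolvent bounds is due to Da Prato and Grisvard \cite{DPG}. It was applied to compressible fluids in \cite{DT}.

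\begin{prop}\label{p:L1}
For $1\le p<\infty$, the solution of \eqref{LIN} satisfies
\begin{equation}\label{L1a}
\|\rho_0v\|_{\cC([0,T];B_1)}+\|v\|_{L^2_T(B)}+\|\nabla v\|_{L^1_T(B)}\lesssim\|g\|_{B_1}+\|F\|_{L^1_T(B)}.
\end{equation}
For $1\le p<2n$, it also satisfies
\begin{equation}\label{L1b}
\|\rho_0v\|_{\cC([0,T];B_2)}+\|v\|_{L^2_T(B_1)}+\|v\|_{L^1_T(B)}\lesssim\|g\|_{B_2}+\|F\|_{L^1_T(B_1)}.
\end{equation}
\end{prop}

\begin{proof}
For small $\eps>0$ the space $B_\eps$ is admissible, and so are $B_1$ and $B_{1+\eps}$ if $p<2n$. By interpolation,
\[
\|v\|_B\lesssim t^{-\eps/2}\|v\|_{B_\eps,t},\qquad\|v\|_{B_\eps}\lesssim t^{-1/2}\|v\|_{B_{1+\eps},t}.
\]
Write $\dot\Delta_jg=\Div F_j$ with $\|F_j\|_{B_\beta}\lesssim2^{-j(1+\beta)}\|\dot\Delta_jg\|_B$. Split $S(t)$ into three factors by \eqref{S2}, and apply \eqref{S1} to each of them. Combining the result with \eqref{S1} for $f=\dot\Delta_jg$, we get
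\[
\|S(t)\dot\Delta_jg\|_{B,t}\lesssim(1+2^j\sqrt t\,)^{-1-\beta}\|\dot\Delta_jg\|_B
\]
for $\beta=\eps$, and for $\beta=1+\eps$ if $p<2n$. Integrating in $t$ and summing over $j$ gives
\[
\|Sg\|_{L^2_T(B)}+\|\nabla Sg\|_{L^1_T(B)}\lesssim\|g\|_{B_1},\qquad\|Sg\|_{L^1_T(B)}\lesssim\|g\|_{B_2}\quad(p<2n).
\]
Minkowski's inequality takes care of $F$. The bounds on $\rho_0v$ follow by integrating \eqref{LIN} in time. Finally, $\|v\|_{B_1}^2\lesssim\|\rho_0v\|_{B_2}\|\rho_0v\|_B$ if $p<2n$.
\end{proof}

\subsection{Weighted estimates}

For $f:(0,T]\to V$ and $t\le T$, let
\[
[f]_V(t):=\sup_{t/2\le\tau\le t}\|f(\tau)\|_V+\sup_{t/2\le\tau<\tau'\le t}\Big(\frac t{\tau'-\tau}\Big)^{1/4}\|f(\tau')-f(\tau)\|_V.
\]

\begin{lem}\label{l:holder}
Let $V$ be admissible, let $v$ solve \eqref{LIN}, and put
\[
v^\flat_t:=S(t/3)g+\int_0^{t/4}S(t/3-\tau)\Div F(\tau)\,d\tau.
\]
Then
\[
[v]_V(t)+\sqrt t\,[\nabla v]_V(t)\lesssim\|v_t^\flat\|_V+\sqrt t\,\big([F]_V(t)+[F]_V(t/2)\big).
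\]
If $V=B$ and $p>n$, then $\|v_t^\flat\|_B$ may be replaced by $t^{-n/(2p)}\|v_t^\flat\|_{L^p}$.
\end{lem}

\begin{proof}
For $t/2\le t'\le t$,
\[
v(t')=S(t'-t/3)\rho_0v_t^\flat+\int_{t/4}^{t'}S(t'-\tau)\Div F(\tau)\,d\tau.
\]
The first term is estimated by \eqref{S1}. For the last assertion, use also \eqref{S2} and the inequality $\|f\|_B\lesssim t^{-n/(2p)}\|f\|_{L^p,t}$.

For the second term we use the classical proof of H\"older maximal regularity (see \cite[Section 4.3]{Lun}). Let $\cK(\tau):=(t^{-1/2},\nabla)S(\tau)\Div$ and $\cW:=\partial_\tau^{-1}\cK$. By \eqref{S1}, the operators $\cW$, $\tau\cK$ and $\tau^2\cK'$ are uniformly bounded on $V$ for $\tau\le t$. Applying $(t^{-1/2},\nabla)$ to the second term gives
\[
I(t')=\int_{t/4}^{t'}\cK(t'-\tau)\big(F(\tau)-F(t')\big)d\tau+\cW(t'-t/4)F(t').
\]
Normalize $[F]_V(t)+[F]_V(t/2)=1$. Then $I$ is bounded in $V$. For $0<h\le t/8$ with $t'+h\le t$, the difference $I(t'+h)-I(t')$ consists of the parts $\tau>t'-h$ of the two integrals, and of
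\begin{gather*}
\int_{t/4}^{t'-h}\big(\cK(t'+h-\tau)-\cK(t'-\tau)\big)\big(F(\tau)-F(t')\big)d\tau,\\
\cW(2h)\big(F(t'+h)-F(t')\big),\qquad\big(\cW(t'+h-t/4)-\cW(t'-t/4)\big)F(t').
\end{gather*}
Each of these is $O((h/t)^{1/4})$ in $V$.
\end{proof}

If $g=\rho_0v_0$ with $v_0\in V^1$, then $v-v_0$ solves \eqref{LIN} with zero datum and source $\Div F+\cL v_0$. Lemma \ref{l:holder} and \eqref{S1} therefore give
\begin{equation}\label{reg}
\sup_{t\le T}\Big(t^{-1/2}[v-v_0]_V(t)+[\nabla v]_V(t)\Big)\lesssim\|\nabla v_0\|_V+\sup_{t\le T}[F]_V(t).
\end{equation}

We now turn to critical data, assuming that $n<p<\infty$. Fix
\[
\gamma:=\frac np,\qquad\max(\gamma,1-\gamma)<s<1,\qquad\delta:=s+\gamma-1>0,\qquad\frac1\kappa:=\frac12+\frac1p<1.
\]
Let $\langle f\rangle_{q,r}(x)$ be the $q$-th root of the mean of $|f|^q$ over the ball with centre $x$ and radius $r$. We introduce the Morrey type norms
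\[
\|f\|_M:=\sup_{0<r\le1}r^s\|\langle f\rangle_{2,r}\|_{L^\infty},\qquad\|f\|_Y:=\sup_{0<r\le1}r^s\|\langle f\rangle_{\kappa,r}\|_{L^p}.
\]
To each of the spaces $V=B,L^p,M$ we attach a degree $d_V$ and a summation index $q_V$:
\[
(d_B,q_B)=(0,1),\qquad(d_{L^p},q_{L^p})=(\gamma,1),\qquad(d_M,q_M)=(s,\infty).
\]
According to Lemma \ref{l:morrey}, the spaces $L^p$, $M$ and $Y$ are admissible, $L^\infty\hookrightarrow M$, $L^p\hookrightarrow M\cap Y$, and
\begin{gather}
\|fh\|_Y\le\|f\|_{L^p}\|h\|_M,\label{holderY}\\
\|\Delta_jf\|_V\lesssim2^{j(1+\delta-d_V)}\|f\|_Y\qquad\text{for }V=L^p,M\text{ and }j\ge0.\label{bern}
\end{gather}
In both cases $0<1+\delta-d_V<1$. Apply \eqref{bern} to $S(t)\Div F$ if $2^j\sqrt t\le1$, and to its gradient otherwise. Summing over $j$ and using \eqref{S1} in $Y$, we obtain
\begin{equation}\label{SY}
t^{(2-d_V)/2}\|S(t)\Div F\|_V\lesssim t^{-\delta/2}\|F\|_Y\qquad\text{for }V=L^p,M.
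\end{equation}

For $d=1,2$, put $g_j^V:=2^{j(d_V-d)}\|\Delta_jg\|_V$. Let $Z_d$ be the space of $g\in\cS'$ such that
\[
\|g\|_{Z_d}:=\sum_{j\ge0}g_j^{L^p}+\sup_{j\ge0}g_j^M<\infty\qquad\text{and}\qquad\lim_{j\to\infty}g^M_j=0.
\]
This is the intersection of $B^{n/p-d}_{p,1}$ with a Besov--Morrey space of the kind introduced by Kozono and Yamazaki \cite{KY}. The series $\sum\Delta_jg$ converges in $Z_d$, so $L^p$ is densely embedded in $Z_d$. Solutions will be measured with the time-weighted norms
\[
|f|_d:=\sum_{V=B,L^p,M}\Big\|\big(t^{(d-d_V)/2}[f]_V(t)\big)_t\Big\|_{\ell^{q_V}},
\]
where $T$ is dyadic and $t$ runs over the dyadic numbers in $(0,T]$.

The next proposition is the key estimate. For $p\ge2n$, the coefficient $k(\rho_0)$ is too rough for $\cL_2$ to act on $B$. We get around this by correcting each dyadic block of the datum.

\begin{prop}\label{p:weight}
For $g\in Z_1$, the solution of \eqref{LIN} satisfies
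\begin{equation}\label{W1}
|v|_1+|\nabla v|_2\lesssim\|g\|_{Z_1}+|F|_2.
\end{equation}
For $\cL=\cL_2$ and $g\in Z_2$, the series $S(t)g:=\sum_jS(t)\Delta_jg$ converges in $L^p$, and
\begin{equation}\label{W2}
|v|_2+|\nabla v|_3\lesssim\|g\|_{Z_2}+|F|_3+\int_0^Tt^{-\delta/2}\|F\|_Y\,dt.
\end{equation}
If $F=0$, both left-hand sides tend to $0$ with $T$.
\end{prop}

\begin{proof}
Let $d=1$ in the first case and $d=2$ in the second. By Lemma \ref{l:holder}, it suffices to bound the sequence $t^{(d-d_V)/2}\|v_t^\flat\|_V$ in $\ell^{q_V}$ for $V=L^p$ and $V=M$. Recall that $0<d_V<1$ for these spaces.

\smallbreak\noindent{\sl Contribution of $F$.} For $d=1$, by \eqref{S1}, it is controlled by
\[
t^{-d_V/2}\int_0^t\|F\|_V\,d\tau\lesssim\sum_{t'\le t}(t'/t)^{d_V/2}\;t'^{\,(2-d_V)/2}[F]_V(t'),
\]
and Young's inequality for series applies. For $d=2$, by \eqref{SY}, it is controlled by $t^{-\delta/2}\int_0^t\|F\|_Y\,d\tau$. The sum of these quantities over dyadic $t$ is bounded by the last term of \eqref{W2}.

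\smallbreak\noindent{\sl Contribution of $g$.} Put $x:=2^j\sqrt t$. We claim that
\begin{equation}\label{block}
t^{(d-d_V)/2}\|S(t)\Delta_jg\|_V\lesssim
\begin{cases}
x^{d-d_V}g_j^V&\text{if }x\le1,\\
x^{-d_V}g_j^V+x^{-\delta}\omega_j\,g_j^M&\text{if }x>1,
\end{cases}
\end{equation}
for some $(\omega_j)\in\ell^1$ depending only on $\rho_0$. The first line is \eqref{S1}. If $x>1$ then $j\ge1$, so $\Delta_jg=\Div\nabla\psi_j$ with
\[
\|\psi_j\|_V+2^{-j}\|\nabla\psi_j\|_V\lesssim2^{-2j}\|\Delta_jg\|_V.
\]
For $d=1$, \eqref{S1} gives the second line with $\omega_j=0$. For $d=2$, let $c:=1/k(\rho_0)$, $c_j:=\sum_{i\le j}\Delta_ic$ and
\[
\omega_j:=2^{j\gamma}\|c-c_j\|_{L^p}+2^{j(\gamma-1)}\|\nabla c_j\|_{L^p}.
\]
Since $0<\gamma<1$, we have $\sum\omega_j\lesssim\|c-1/k(1)\|_B$. Now
\[
\Delta_jg=\cL_2(c_j\psi_j)+\Div F_j,\qquad F_j:=k(\rho_0)\big((c-c_j)\nabla\psi_j-\psi_j\nabla c_j\big).
\]
By \eqref{S2} and \eqref{S1},
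\[
\|S(t)\cL_2(c_j\psi_j)\|_V=\|\partial_tS(t)(\rho_0c_j\psi_j)\|_V\lesssim t^{-1}2^{-2j}\|\Delta_jg\|_V,
\]
which accounts for $x^{-d_V}g_j^V$. By \eqref{holderY},
\[
\|F_j\|_Y\lesssim\omega_j2^{-j(\gamma+1)}\|\Delta_jg\|_M=\omega_j2^{-j\delta}g^M_j,
\]
and \eqref{SY} gives the remaining term of \eqref{block}.

Summing \eqref{block} over $j$ and using Young's inequality proves the convergence of the series and the two estimates. The last assertion follows from the first line of \eqref{block} if $g$ has finitely many blocks, and by density in general.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

\subsection{Proof of Theorems \ref{thm2} and \ref{thm4}}

Let $p<2n$. We apply Section \ref{ss:fp} with
\begin{align*}
\|U\|&:=\|(\nabla u,w)\|_{L^1_T(B)}+\|u\|_{L^2_T(B)}+\|u\|_{L^4_T(B_{1/2})}+\|(u,w)\|_{L^2_T(B_1)},\\
\|N\|&:=\|N_1\|_{L^1_T(B)}+\|N_2\|_{L^1_T(B_1)}.
\end{align*}
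Use \eqref{L1b} for $w$, then \eqref{L1a} for $u$. As $\rho_0^{-1}$ is a multiplier of $B_1$, the latter bounds $u$ in $L^\infty_T(B_1)$, hence in $L^4_T(B_{1/2})$ by interpolation. All time exponents in $\|U\|$ are finite, so $\|U_L\|\to0$ as $T\to0$. With Remark \ref{r:lip}, this proves (F1).

We have $\|\Gamma\|_{L^\infty_T(B)}\le\|U\|$. By Section \ref{ss:prod}, the coefficients in \eqref{N} are thus bounded in $L^\infty_T(\R+B)$, and Lipschitz in $(a_0,U)$. The bound for $N_1$ uses only that $B$ is an algebra. For $N_2$ we apply \eqref{prod}:
\begin{align*}
\|\Gamma\star\nabla w\|_{L^1_T(B_1)}&\lesssim\|\Gamma\|_{L^\infty_T(B)}\|w\|_{L^1_T(B)},\\
\|u\star\nabla u+u\star w\|_{L^1_T(B_1)}&\lesssim\|u\|_{L^2_T(B)}\big(\|u\|_{L^2_T(B)}+\|w\|_{L^2_T(B_1)}\big),\\
\|u\star u\star u\|_{L^1_T(B_1)}&\lesssim\|u\|_{L^2_T(B)}\|u\|_{L^4_T(B_{1/2})}^2,\\
\|u\star1\|_{L^1_T(B_1)}&\lesssim\sqrt T\,\|u\|_{L^2_T(B_1)}.
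\end{align*}
These estimates are multilinear, so they apply to differences and give (F2). Hence \eqref{LAG} has a solution that depends in a Lipschitz way on the data.

We go back to Eulerian coordinates by Lemmas \ref{l:comp} and \ref{l:transfer}. This gives a solution of \eqref{CNS} for which
\[
(a,m)\in\cC([0,T];B\times B_1),\quad u\in L^2_T(B),\quad\nabla u,\theta\in L^1_T(B),\quad E\in L^2_T(B_1),
\]
and $\sigma u+k(\rho)\nabla\theta\in L^1_T(B_1)$. All these quantities depend continuously on the data. So does $uE\in L^1_T(B_1)$. Integrating the third equation of \eqref{CNS} in time, we conclude that $E\in\cC([0,T];B_2)$, with continuous dependence.

Conversely, consider a solution in the class of Theorem \ref{thm2}. By interpolation, $u\in\cC([0,T];B_1)\cap L^2_T(B)$ and $w\in L^1_T(B)\cap L^2_T(B_1)$. By Section \ref{ss:lag}, on a short time interval its Lagrangian counterpart solves \eqref{FP} and has finite norm $\|U\|$. It therefore agrees with the fixed point for small times. Restarting from the last time of agreement gives uniqueness on $[0,T]$. This proves Theorem \ref{thm2}.

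For Theorem \ref{thm4}, discard $w$ and $N_2$, and take $\|U\|:=\|u\|_{L^2_T(B)}+\|\nabla u\|_{L^1_T(B)}$. The above proof then needs only \eqref{L1a}, the algebra property of $B$, and those parts of Lemmas \ref{l:comp} and \ref{l:transfer} that hold for all finite $p$. In particular, $m=X_*(\rho_0\bar u)$ belongs to $\cC([0,T];B_1)$ and depends continuously on the data. \qed

\subsection{The fixed point scheme for large $p$}

Let $\cZ:=B\times Z_1\times Z_2$, so that $\cZ\hookrightarrow\cX_p$.

\begin{thm}\label{thmZ}
Let $n<p<\infty$. For each element of $\cZ$ with $\inf\rho_0>0$ there are a neighbourhood $\cU$ in $\cZ$ and a time $T>0$ such that every datum in $\cU$ generates a strong solution in $\cC([0,T];\cZ)$, with $\nabla u,\theta\in L^1_T(B)$. The solution map is continuous from $\cU$ to $\cC([0,T];\cZ)$. Two strong solutions that are continuous with values in $\cZ$ and have the same datum coincide.
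\end{thm}

\begin{proof}
We set $W:=B\cap L^p$. It is an admissible algebra, and $W^1=B^{1+n/p}_{p,1}$.

\medbreak\noindent{\sl First step: The Lagrangian solution.}
We apply Section \ref{ss:fp} with
\begin{align*}
\|U\|_T&:=|u|_1+|\nabla u|_2+|w|_2+|\nabla w|_3,\\
\|N\|_T&:=|N_1|_2+|N_2|_3+\int_0^Tt^{-\delta/2}\|N_2\|_Y\,dt.
\end{align*}
Splitting low and high frequencies, we may write $\nabla\pi_0(\rho_0)=f+\Div F$ with $f,F\in W$. By \eqref{S1}, the corresponding part $v=-\int_0^tS(\tau)\nabla\pi_0(\rho_0)\,d\tau$ of $U_L$ satisfies
\begin{equation}\label{pi0}
[v]_W(t)+\sqrt t\,[\nabla v]_W(t)\lesssim\sqrt t.
\end{equation}
Together with Proposition \ref{p:weight} and Remark \ref{r:lip}, this gives (F1).

To prove (F2), note that $[\Gamma]_V(t)\lesssim\sum_{t'\le t}t'[\nabla u]_V(t')$. Hence
\begin{equation}\label{Gamma}
\sup_t\,[\Gamma]_B(t)+\sum_tt^{-\gamma/2}[\Gamma]_{L^p}(t)+T^{-1}|\Gamma|_2\lesssim|\nabla u|_2.
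\end{equation}
By Section \ref{ss:prod}, the coefficients in \eqref{N} are bounded, and Lipschitz in $(a_0,U)$, for the norm $\sup_t[\,\cdot\,]_{\R+B}(t)$. By (A1),
\[
|fh|_{d+d'}\lesssim\Big(\sup_t\,t^{d/2}[f]_{\R+B}(t)\Big)|h|_{d'}.
\]
Since also $|u|_3\le T|u|_1$, we get $|N_1|_2+|N_2|_3\lesssim(\|U\|_T+T)\|U\|_T$ for small $U$.

Up to a bounded coefficient, each term of $N_2$ is a product $\Gamma\,\nabla w$, or a product $u\,h$ with $h\in\{\nabla u,w,u\otimes u,1\}$. By \eqref{holderY} and the definition of $\delta$,
\begin{align*}
\int_0^Tt^{-\delta/2}\|\Gamma\,\nabla w\|_Y\,dt&\lesssim|\nabla w|_3\int_0^Tt^{-\gamma/2}\|\Gamma\|_{L^p}\frac{dt}t\lesssim\|U\|_T^2,\\
\int_0^Tt^{-\delta/2}\|u\,h\|_Y\,dt&\le\Big(\sup_{t\le T}t^{1-s/2}\|h\|_M\Big)\int_0^Tt^{(1-\gamma)/2}\|u\|_{L^p}\frac{dt}t\\
&\lesssim\big(\|U\|_T+\sqrt T\big)\|U\|_T.
\end{align*}
Again the estimates are multilinear, and (F2) follows. We obtain a solution $U$ of \eqref{FP} for $t>0$ that is a Lipschitz function of the data in $\cU$, and such that $\|U\|_t\to0$ as $t\to0$.

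\medbreak\noindent{\sl Second step: Regular data.}
Call a datum \emph{regular} if $(m_0,E_0)=\rho_0(u_0,w_0)$ with $u_0,w_0\in W^1$. For fixed $\rho_0$, such pairs $(m_0,E_0)$ are dense in $L^p$, hence in $Z_1\times Z_2$. We claim that for regular data in $\cU$,
\begin{equation}\label{regsol}
U\in L^\infty_T(W^1)\cap\cC([0,T];W),\qquad U(0)=(u_0,w_0).
\end{equation}
Let $\|v\|_\sharp$ be the left-hand side of \eqref{reg} for $V=W$, on an interval $(0,T')$. We solve \eqref{FP} in the set $\{\|u\|_\sharp\le R_1,\ \|w\|_\sharp\le R_2\}$, now treating $\pi_1(\rho_0)w$ as a source. On this set, $\Gamma$, $u-u_0$ and $w-w_0$ are $O(\sqrt{T'})$ for the norm $\sup_t[\,\cdot\,]_W(t)$. Hence, for that norm,
\[
N_1-\pi_1(\rho_0)w\Id=f_1+O(\sqrt{T'}),\qquad N_2=f_2+f_3\nabla u+O(\sqrt{T'}).
\]
Here $f_1,f_2,f_3\in W$ depend only on the data, and the remainders also have Lipschitz constants $O(\sqrt{T'})$. Use \eqref{reg} and \eqref{pi0}, and choose successively $R_1$ large, $R_2$ large, $\eps$ small and $T'$ small. The set is then stable, and the map is a contraction for $\|u\|_\sharp+\eps\|w\|_\sharp$. Its fixed point satisfies $\|U\|_t\lesssim t^{(1-s)/2}$, so it agrees for small times with the solution of the first step. This proves \eqref{regsol}.

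Next, let $U,U'\in L^\infty_{T'}(W^1)$ be any two solutions of \eqref{LAG} with the same regular datum. Put $\|v\|_*:=\|v\|_{L^2_{T'}(B)}+\|\nabla v\|_{L^1_{T'}(B)}$. Applying \eqref{L1a} to both equations of \eqref{FP} gives
\begin{align*}
\|u-u'\|_*&\lesssim\sqrt{T'}\big(\|u-u'\|_*+\|w-w'\|_*\big),\\
\|w-w'\|_*&\lesssim\|u-u'\|_*+\sqrt{T'}\,\|w-w'\|_*,
\end{align*}
so $U=U'$ for small $T'$. By Section \ref{ss:lag}, we may use Lagrangian coordinates based at any time. We deduce:
\begin{itemize}
\item[(U)] two strong solutions with $u,\theta\in L^\infty(t_1,t_2;W^1)$ that agree at time $t_1$ agree on $[t_1,t_2]$.
\end{itemize}

\medbreak\noindent{\sl Third step: Back to Eulerian coordinates.}
We have $\bar u\in L^2_T(B)$, and $\nabla\bar u$ is small in $L^1_T(B)$. Lemmas \ref{l:comp} and \ref{l:transfer} give a solution of the Eulerian equations for $t>0$, with $\nabla u,\theta\in L^1_T(B)$. They also show that $a\in\cC([0,T];B)$ and $u,\theta\in\cC([t_1,T];W^1)$ depend continuously on the data, for each $t_1>0$. As $L^p\hookrightarrow Z_d$, it remains to study $(m,E)$ near $t=0$.

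Let $\eta(t):=\|U\|_{t'}+\sqrt t$, where $t'$ is the least dyadic number above $t$, and let $V=L^p$ or $M$. Both spaces are invariant under bi-Lipschitz maps. Hence, in Eulerian coordinates,
\begin{equation}\label{eul}
\|u\|_V+\sqrt t\,\|(\nabla u,\theta,u\otimes u)\|_V+t\|\nabla\theta\|_V\lesssim t^{(d_V-1)/2}\eta(t).
\end{equation}
Set $k^\flat(t):=e^{t\Delta}k(\rho(t))$. Since $a$ is bounded in $B$,
\[
\|k(\rho)-k^\flat\|_{L^p}+\sqrt t\,\|\nabla k^\flat\|_{L^p}\lesssim t^{\gamma/2}.
\]
We write the equations as
\[
\partial_tm=\Div G_1-\nabla\pi_0(\rho),\qquad\partial_tE=\Delta G_2+\Div G_3,
\]
with $G_1:=\sigma+\pi_0(\rho)\Id-u\otimes m$, $G_2:=k^\flat\theta$ and
\[
G_3:=(k(\rho)-k^\flat)\nabla\theta-\theta\nabla k^\flat+\sigma u-Eu.
\]
By \eqref{eul} and \eqref{holderY},
\[
\|(G_1,G_2)\|_V\lesssim t^{d_V/2-1}\eta(t),\qquad\|G_3\|_Y\lesssim t^{\delta/2-1}\eta(t).
\]
Moreover $\|\Delta_j\nabla\pi_0(\rho)\|_V\lesssim2^j$. These bounds are integrable at $t=0$. Thus $(m,E)(t)$ has a limit in $\cS'$ as $t\to0$, uniformly with respect to the data, and this limit is a continuous function of the data. By \eqref{regsol} it equals $(m_0,E_0)$ for regular data, hence for all data.

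Put $x:=2^j\sqrt t$. Integrating the equations and using \eqref{bern}, we get
\begin{multline*}
2^{j(d_V-1)}\|\Delta_j(m(t)-m_0)\|_V+2^{j(d_V-2)}\|\Delta_j(E(t)-E_0)\|_V\\
\lesssim(x^{d_V}+x^\delta)\,\eta(t).
\end{multline*}
We use this for $x\le1$. For $x>1$, \eqref{eul} gives
\[
2^{j(d_V-1)}\|\Delta_jm(t)\|_V+2^{j(d_V-2)}\|\Delta_jE(t)\|_V\lesssim x^{d_V-1}\eta(t).
\]
Therefore
\[
\|(m,E)(t)-(m_0,E_0)\|_{Z_1\times Z_2}\lesssim\eta(t)+\eta_0(t),
\]
where $\eta_0(t)$ is the part of $\|(m_0,E_0)\|_{Z_1\times Z_2}$ that comes from the indices with $2^j\sqrt t>1$. Both $\eta(t)$ and $\eta_0(t)$ tend to $0$ with $t$, and are Lipschitz in the data uniformly in $t$. The convergence is thus uniform along any convergent sequence of data. Hence the solution belongs to $\cC([0,T];\cZ)$ and depends continuously on the data in that space.

\medbreak\noindent{\sl Last step: Uniqueness.}
Denote by $\Phi_t$ the solution map just constructed. Let $\mathbf V=(a,m,E)$ be a strong solution, continuous in $\cZ$, with $\mathbf V(0)$ in the interior of $\cU$. For small $\eps>0$, $\mathbf V(\eps)$ is a regular datum in $\cU$. By \eqref{regsol} and (U), $\mathbf V(\eps+t)=\Phi_t(\mathbf V(\eps))$ as long as both sides are defined. Letting $\eps\to0$ and using the continuity of $\Phi_t$, we get $\mathbf V(t)=\Phi_t(\mathbf V(0))$ for small $t$. Property (U) extends uniqueness to later times.
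\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

The lower bound on the temperature provides the Morrey part of the norm of $\cZ$.

\begin{prop}\label{p:cone}
The set $\cP_p(L)$ is contained in $\cZ$. On bounded subsets of $\cP_p(L)$, the inclusion is H\"older continuous with exponent $1-s$.
\end{prop}

\begin{proof}
By \eqref{cone}, $E+L\rho$ is a nonnegative measure, and it is bounded in $B^{-2}_{\infty,\infty}$. Test it against a nonnegative bump function adapted to a ball $\mathcal B$ of radius $r\le1$. Such a function has norm $O(r^{n-2})$ in $B^2_{1,1}$, so $(E+L\rho)(\mathcal B)\lesssim r^{n-2}$. Since $\rho$ is bounded, \eqref{cone} yields
\begin{equation}\label{frost}
|E|(\mathcal B)+\int_{\mathcal B}|m|^2\,dx\lesssim r^{n-2}.
\end{equation}
Let $h_j$ be $2^{-j}\Delta_jm$ or $2^{-2j}\Delta_jE$. By Bernstein's inequality, $\|h_j\|_{L^\infty}$ is controlled by the norm in $\cX_p$ and tends to $0$ as $j\to\infty$. By \eqref{frost} and Minkowski's inequality, $\langle\Delta_jm\rangle_{2,r}\lesssim r^{-1}$ and $\langle\Delta_jE\rangle_{1,r}\lesssim r^{-2}$. As $\langle h\rangle_{2,r}^2\le\|h\|_{L^\infty}\langle h\rangle_{1,r}$, we find $\langle h_j\rangle_{2,r}\lesssim(2^jr)^{-1}$ in both cases. Interpolating with $\langle h_j\rangle_{2,r}\le\|h_j\|_{L^\infty}$, we obtain
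\[
2^{js}\|h_j\|_M\lesssim\|h_j\|_{L^\infty}^{1-s}.
\]
Thus $(m,E)\in Z_1\times Z_2$. The difference of two elements of a bounded subset of $\cP_p(L)$ also satisfies \eqref{frost}. The last inequality applies to it and gives the H\"older bound.
\end{proof}

Item (1) of Theorem \ref{thm1} now follows from Theorem \ref{thmZ}. So does item (2), because a strong solution with temperature bounded from below is a continuous curve in some $\cP_p(L')$, hence in $\cZ$.

To prove item (3), convolve $(a_0,m_0,E_0)$ with a nonnegative mollifier. The function $(\rho,m)\mapsto|m|^2/\rho$ is convex, so the new data belong to $\cP_p(L)$. They are regular and converge in $\cX_p$. By continuous dependence, it suffices to prove a uniform lower bound for regular data.

For such data \eqref{regsol} holds. After regularizing in time, we may multiply the first equation of \eqref{LAG} by $\bar u$ and subtract it from the second. This gives, in the weak sense,
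\[
\rho_0\partial_t\bar\theta-\Div\big(Jk(\bar\rho)A\,{}^t\!A\nabla\bar\theta\big)=J\,\overline{\sigma:D(u)}.
\]
Now
\[
\sigma:D(u)\ge\zeta(\Div u)^2-P\Div u\ge-C_0-\pi_1(\rho)(\theta+L)\Div u.
\]
Here $C_0=0$ if $\zeta\ge0$ and $\pi_0=L\pi_1$. If $\zeta>0$, we take for $C_0$ the supremum of $(\pi_0-L\pi_1)^2/(4\zeta)$ over the range of $\rho$. The weak maximum principle yields
\[
\theta(t)+L\ge-CC_0\,t\,\exp\big(C\|\nabla u\|_{L^1_T(L^\infty)}\big),
\]
uniformly along the approximation. This completes the proof of Theorem \ref{thm1}. \qed

\subsection{Proof of Theorem \ref{thm3}}

As in \cite{BP,CMZ}, norm inflation results from a transfer from high to low frequencies. Let $g$ be a real function with $\widehat g\in\cC_c^\infty$. For large $\Lambda$, take $\rho_0=1$ and
\[
m_0=\Lambda^{1/2}g(x)\cos(\Lambda x_1)\,e_1,\qquad E_0=\Lambda^{3/2}g(x)\cos(\Lambda x_1).
\]
Then
\begin{equation}\label{small}
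\|(0,m_0,E_0)\|_{\dot\cX_{2n}}\le C\|g\|_{L^{2n}},
\end{equation}
with $C$ independent of $g$. In the first two steps, $g$ is fixed and $\Lambda\to\infty$. We write $k,k',\nu,\pi_1$ for the values at $\rho=1$.

\medbreak\noindent{\sl First step: Existence up to time $\Lambda^{-2}$.}
Apply the inverse of the scaling \eqref{scaling}. We have to solve \eqref{FP} on $[0,1]$, with $\pi_0$ replaced by $\Lambda^{-2}\pi_0$, and with
\[
(u_0,w_0)=\Lambda^{-1/2}g(y/\Lambda)\cos y_1\;(e_1,1).
\]
Let $V:=\cC^{l+1/2}\cap H^l$, with the norm $\|f\|_{\cC^{l+1/2}}+\Lambda^{-n/2}\|f\|_{H^l}$. The data are $O(\Lambda^{-1/2})$ in $V^1$. For $\rho_0=1$, the proof of \eqref{reg} uses only (A2), so \eqref{reg} holds in $V$ uniformly in $\Lambda$. The H\"older algebra $\cC^{l+1/2}$ acts on $V$ by multiplication, also uniformly. With the norms $\sup_{t\le1}[(U,\nabla U)]_V(t)$ and $\sup_{t\le1}[N]_V(t)$, the operator $\cT$ is thus bounded, and for small $U,U'$,
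\[
\|N(U)-N(U')\|\lesssim\big(\|U\|+\|U'\|+\Lambda^{-2}\big)\|U-U'\|.
\]
For large $\Lambda$ we obtain a solution on $[0,1]$, with
\begin{equation}\label{expand}
\|U\|=O(\Lambda^{-1/2}),\qquad\|U-U_L\|=O(\Lambda^{-1}).
\end{equation}
Its flow is a $\cC^{l+1}$ diffeomorphism, and the Eulerian solution is continuous in $H^l$.

\medbreak\noindent{\sl Second step: The mean energy flux.}
The Fourier transform of the data is $O(\Lambda^{-1/2})$ in $L^1$, and is supported at distance $O(\Lambda^{-1})$ from $\pm e_1$. Hence, uniformly on $[0,1]\times\R^n$ and together with first derivatives in $y$,
\[
U_L=\Lambda^{-1/2}g(y/\Lambda)\,(v\,e_1,\vartheta)+O(\Lambda^{-3/2}),
\]
where $(v\,e_1,\vartheta)$ is the plane wave solution of the linear system:
\[
\vartheta=e^{-kt}\cos y_1,\qquad v=e^{-\nu t}\cos y_1+\pi_1\Big(\int_0^te^{-\nu(t-\tau)-k\tau}d\tau\Big)\sin y_1.
\]
Let $\xi:=\int_0^tv\,d\tau$ and $b(t):=\int_0^te^{-\nu\tau}d\tau$. For a plane motion in the direction $e_1$, the energy flux in \eqref{LAG} is
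\[
\big(\sigma_{11}u^1+J^{-1}k(J^{-1})\,\partial_1(w-|u|^2/2)\big)e_1,\qquad J=1+\Gamma_{11}.
\]
Extracting its quadratic part and using \eqref{expand}, we get in $L^\infty$
\begin{gather*}
N_2=\Lambda^{-1}g^2(y/\Lambda)\,q(t,y_1)\,e_1+O(\Lambda^{-3/2}),\\
q:=(\nu-k)\,v\,\partial_1v-\pi_1v\vartheta-(k+k')\,\partial_1\xi\,\partial_1\vartheta.
\end{gather*}
The mean of $q$ with respect to $y_1$ is $-\frac12e^{-kt}\big(\pi_1e^{-\nu t}+(k+k')b(t)\big)$.

Let $\widehat\varphi\in\cC_c^\infty$ and $0<\tau\le1$. In the original variables,
\[
\int\bar K(\tau\Lambda^{-2})\,\varphi\,dy=\Lambda^{2-n}\int w(\tau,y)\,\varphi(y/\Lambda)\,dy.
\]
Insert Duhamel's formula for $w$. For large $\Lambda$ the free part does not contribute, because of its spectrum. What remains is
\[
-\Lambda^{1-n}\int_0^\tau\!\!\int N_2(t,y)\cdot\big(e^{k(\tau-t)\Lambda^{-2}\Delta}\nabla\varphi\big)(y/\Lambda)\,dy\,dt.
\]
By the Riemann--Lebesgue lemma, it tends to $\alpha_K(\tau)\int g^2\partial_1\varphi\,dx$, where
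\[
\alpha_K(\tau):=\frac12\int_0^\tau e^{-kt}\big(\pi_1e^{-\nu t}+(k+k')b(t)\big)dt.
\]
To compute $\int E(\tau\Lambda^{-2})\varphi\,dx$, we replace $\varphi(y/\Lambda)$ by $\varphi(X(\tau,y)/\Lambda)$. By Taylor's formula, this adds
\[
\Lambda^{1-n}\int w\,(X-y)\cdot(\nabla\varphi)(y/\Lambda)\,dy+o(1).
\]
We have $w\,(X-y)=\Lambda^{-1}g^2(y/\Lambda)\,\vartheta\xi\,e_1+O(\Lambda^{-3/2})$, and $\vartheta\xi$ has mean $\frac12e^{-k\tau}b(\tau)$. Therefore
\begin{equation}\label{limit}
\lim_{\Lambda\to\infty}\int E(\tau\Lambda^{-2})\,\varphi\,dx=\alpha_E(\tau)\int g^2\partial_1\varphi\,dx,
\end{equation}
with
\[
\alpha_E(\tau):=\alpha_K(\tau)+\frac12e^{-k\tau}b(\tau)=\frac12\int_0^\tau e^{-kt}\big((1+\pi_1)e^{-\nu t}+k'b(t)\big)dt.
\]
The functions $e^{-\nu t}$ and $b$ are linearly independent. By assumption, we may thus fix $\tau$ with $\alpha_E(\tau)\ne0$. By \eqref{limit}, each block $\Delta_jE(\tau\Lambda^{-2})$ converges pointwise, and Fatou's lemma gives
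\begin{equation}\label{liminf}
\liminf_{\Lambda\to\infty}\|E(\tau\Lambda^{-2})\|_{B^{-2}_{\infty,1}}\ge|\alpha_E(\tau)|\,\|\partial_1(g^2)\|_{B^{-2}_{\infty,1}}.
\end{equation}
The same argument applies to $\bar K$ and $\alpha_K$.

\medbreak\noindent{\sl Last step: Choice of $g$.}
The function $h(x):=|x|^{-1}\big|\log|x|\big|^{-1}\mathbf 1_{|x|<1/2}$ belongs to $L^n$, because $n\ge2$. By dominated convergence, for all $x_0$,
\[
\lim_{j\to\infty}j\,2^{-2j}(\Delta_j\partial_1h)(2^{-j}x_0)=\frac1{\log2}\,\big(\partial_1\phi*|\cdot|^{-1}\big)(x_0).
\]
The right-hand side is not identically zero, as its Fourier transform shows. Hence $\partial_1h\notin B^{-2}_{\infty,1}$. Approximate a small multiple of $\sqrt h$ in $L^{2n}$ by real functions $g$ with $\widehat g\in\cC_c^\infty$. Then $\|g\|_{L^{2n}}$ is as small as we wish, while $\|\partial_1(g^2)\|_{B^{-2}_{\infty,1}}\to\infty$ by Fatou's lemma. In view of \eqref{small} and \eqref{liminf}, it only remains to take $\Lambda$ large and $t_0=\tau\Lambda^{-2}$. \qed

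\section{Appendix}

\subsection{Estimates for products and composition}\label{ss:prod}

We use two standard facts; see \cite[Chapter 2]{BCD} and \cite[Appendix]{CD}. First,
\begin{equation}\label{prod}
\|fh\|_{B_{\beta+\beta'}}\lesssim\|f\|_{B_\beta}\|h\|_{B_{\beta'}}\quad\text{if }\beta,\beta'\ge0\text{ and }\beta+\beta'<\min(2n/p,n).
\end{equation}
Note that $\min(2n/p,n)>1$ exactly when $p<2n$. Second, let $\Psi$ be a smooth function of one or several variables with $\Psi(0)=0$. Then $\|\Psi(b)\|_B\le C\|b\|_B$ for all $b$ with values in a given compact subset of the domain of $\Psi$. By Taylor's formula and \eqref{prod}, it follows that $b\mapsto\Psi(b)$ is a smooth map on the corresponding open subset of $B$. In particular, it is locally Lipschitz on spaces of H\"older continuous $B$-valued functions of time.

\subsection{Estimates in Morrey spaces}

\begin{lem}\label{l:morrey}
Let $n<p<\infty$. The spaces $L^p$, $M$ and $Y$ are admissible, $L^\infty\hookrightarrow M$ and $L^p\hookrightarrow M\cap Y$. Moreover, \eqref{holderY} and \eqref{bern} hold.
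\end{lem}

\begin{proof}
Property (A1) follows from $B\hookrightarrow L^\infty$. We have
\[
\|\langle f\rangle_{p,r}\|_{L^p}=\|f\|_{L^p},\qquad\langle f\rangle_{p,r}\lesssim r^{-\gamma}\|f\|_{L^p}.
\]
Since $s>\gamma$, H\"older's inequality gives the embeddings and \eqref{holderY}.

A multiplier as in (A2) is bounded on $L^q$ for $1<q<\infty$, and its kernel is $O(|x|^{-n}(1+|x|)^{-1})$ away from the origin. Decomposing $f$ along the balls of radius $2^ir$ around a given point, we get
\[
\langle\varsigma(D)f\rangle_{q,r}\lesssim\sum_{i\ge1}(1+2^ir)^{-1}\langle f\rangle_{q,2^ir}.
\]
By Minkowski's inequality, $\|\langle f\rangle_{q,r'}\|_{L^{\tilde q}}\lesssim\|\langle f\rangle_{q,1}\|_{L^{\tilde q}}$ for $r'\ge1$ and $\tilde q\ge q$. As $s>0$, summing over $i$ proves (A2) in $M$ and $Y$.

To prove \eqref{bern}, let $\|f\|_Y=1$ and $f_j:=\Delta_jf$. The function $|f_j|$ is bounded by the convolution of $\langle f\rangle_{1,2^{-j}}$ with a kernel of bounded $L^1$ norm. Hence $\|f_j\|_{L^p}\lesssim2^{js}$, which is \eqref{bern} for $V=L^p$. From this and $\|f_j\|_Y\lesssim1$, we infer the pointwise bounds
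\[
\langle f_j\rangle_{p,r}\lesssim r^{-\gamma}2^{js},\qquad\langle f_j\rangle_{\kappa,r}\lesssim r^{-\gamma-s}\qquad(r\le1).
\]
If $r\le2^{-j}$, the first one gives $r^s\langle f_j\rangle_{2,r}\lesssim2^{j\gamma}$. If $r\ge2^{-j}$, then
\[
r^s\langle f_j\rangle_{2,r}\le r^s\langle f_j\rangle_{\kappa,r}^{1-2/p}\langle f_j\rangle_{p,r}^{2/p}\lesssim r^{-\gamma}(2^jr)^{2s/p}\le2^{j\gamma},
\]
because $2s/p\le\gamma$. This is \eqref{bern} for $V=M$.
\end{proof}

\subsection{Lagrangian coordinates}\label{ss:lag}

Let $1\le p<\infty$. Let $\mathcal G$ be the set of maps $X$ with $X-\Id\in L^\infty$ and $\|DX-\Id\|_B\le c$, where $c$ is small. Its elements are bi-Lipschitz $\cC^1$ diffeomorphisms. We endow $\mathcal G$ with the distance $\|X-X'\|_{L^\infty}+\|DX-DX'\|_B$, and we set $X_*Q:=(Q/J)\circ X^{-1}$. The bounds in the next lemma are essentially in \cite{D14,DM}. We need continuity with respect to $X$ as well.

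\begin{lem}\label{l:comp}
The maps $(f,X)\mapsto f\circ X^{\pm1}$ are continuous from $V\times\mathcal G$ to $V$, and bounded on $V$ uniformly in $X$, for $V=L^p$ and $V=B$. The same is true of $X_*$ and its inverse on $B_1$. If $p<2n$, it is also true of $f\circ X^{\pm1}$ on $B_1$.
\end{lem}

\begin{proof}
Composition with $X^{\pm1}$ is bounded on $L^p$ and $\dot W^{1,p}$, hence for the seminorm of $\dot B^\beta_{p,1}$ if $0<\beta<1$. We have
\[
\nabla(f\circ X)={}^t\!DX\,(\nabla f)\circ X,\qquad\nabla(f\circ X^{-1})=({}^t\!A\nabla f)\circ X^{-1}.
\]
By \eqref{prod} and induction, the bound extends to all nonintegers $\beta\in(0,1+n/p)$, and to the integers in that interval by interpolation. If $f\in\cC_c^\infty$ and $X_i\to X$, then $f\circ X_i^{\pm1}$ converges in $L^p$ and is bounded in $\dot B^{n/p+1/2}_{p,1}$. It thus converges in $B$. The first assertion follows by density.

We have $B_1=\Div B$, and the Piola identities
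\[
X_*\Div F=\Div X_*(DX\,F),\qquad X_*^{-1}\Div F=\Div(JA\,F\circ X)
\]
reduce the second assertion to the first. Finally, $f\circ X^{-1}=X_*(Jf)$, and $J^{\pm1}$ are multipliers of $B_1$ if $p<2n$.
\end{proof}

If $\bar u\in L^2_T(B)$ and $\nabla\bar u$ is small in $L^1_T(B)$, then $X=\Id+\int_0^t\bar u\,d\tau$ belongs to $\cC([0,T];\mathcal G)$. By Lemma \ref{l:comp}, $u=\bar u\circ X^{-1}$ has the same properties as $\bar u$. Conversely, let $u$ have these properties. By Lemma \ref{l:comp}, the Picard iterates $X_{i+1}=\Id+\int_0^tu\circ X_i\,d\tau$ stay in $\mathcal G$. So does their uniform limit, which is the flow of $u$, and $\bar u=u\circ X$ again has the same properties. We place ourselves in this situation.

\begin{lem}\label{l:transfer}
Let $Q\in L^2_T(V)$ and $F\in L^1_T(V)$, where $V=L^\infty$, or $V=B_1$ and $p<2n$. Then $\partial_tQ=\Div F$ if and only if
\[
\partial_t(X_*Q)+\Div(u\,X_*Q)=\Div X_*(DX\,F),
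\]
and in that case $Q$ and $X_*Q$ have the same initial value. The equivalence also holds on any subinterval of $(0,T)$ on which the assumptions on $Q$ and $F$ are met.
\end{lem}

\begin{proof}
In both cases, elements of $V$ pair continuously with elements of $B$ supported in a fixed ball; for $V=B_1$, this follows from \eqref{prod}. By mollification, both weak formulations thus extend to compactly supported test functions $\psi$ such that $\psi,\nabla\psi\in\cC([0,T];B)$, $\partial_t\psi\in L^2_T(B)$ and $\psi(0)$ is smooth. By Lemma \ref{l:comp}, this class is invariant under composition with $X^{\pm1}$. For $\psi=\varphi\circ X$ we have $\psi(0)=\varphi(0)$ and
\[
\partial_t\psi=(\partial_t\varphi+u\cdot\nabla\varphi)\circ X,\qquad\nabla\psi={}^t\!DX\,(\nabla\varphi)\circ X.
\]
The formula $\langle X_*f,\varphi\rangle=\langle f,\varphi\circ X\rangle$, which extends to $f\in B_1$ by density, turns one weak formulation into the other.
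\end{proof}

Taking $Q=J\bar\rho$, $J\bar\rho\,\bar u$ and $J\bar\rho\,\bar w$ gives the equivalence of \eqref{CNS} and \eqref{LAG} in all the classes used above. When $p<2n$, the chain rule $\overline{\nabla\theta}={}^t\!A\nabla\bar\theta$ holds in $B_1$ for $\theta\in B$, again by density.

\begin{thebibliography}{99}

\bibitem{AI} M. Aoki and T. Iwabuchi, \emph{On the ill-posedness for the full system of compressible Navier--Stokes equations}, preprint (2023).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BP} J. Bourgain and N. Pavlovi\'c, \emph{Ill-posedness of the Navier--Stokes equations in a critical space in 3D}, J. Funct. Anal. 255 (2008), 2233--2247.

\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang, \emph{On the ill-posedness of the compressible Navier--Stokes equations in the critical Besov spaces}, Rev. Mat. Iberoam. 31 (2015), 1375--1402.

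\bibitem{CG} R. Chen and Z. Guo, \emph{Heat-wave semigroup estimates and the compressible Navier--Stokes equations}, arXiv:2611.22127.

\bibitem{CD} N. Chikami and R. Danchin, \emph{On the well-posedness of the full compressible Navier--Stokes system in critical Besov spaces}, J. Differential Equations 258 (2015), 3435--3467; arXiv:1407.4661.

\bibitem{D01} R. Danchin, \emph{Local theory in critical spaces for compressible viscous and heat-conductive gases}, Comm. Partial Differential Equations 26 (2001), 1183--1233.

\bibitem{D14} R. Danchin, \emph{A Lagrangian approach for the compressible Navier--Stokes equations}, Ann. Inst. Fourier 64 (2014), 753--791.

\bibitem{D26} R. Danchin, \emph{The one-dimensional compressible Navier--Stokes equations in critical regularity spaces}, arXiv:2603.15211.

\bibitem{DM} R. Danchin and P. B. Mucha, \emph{A Lagrangian approach for the incompressible Navier--Stokes equations with variable density}, Comm. Pure Appl. Math. 65 (2012), 1458--1480.

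\bibitem{DT} R. Danchin and P. Tolksdorf, \emph{Critical regularity issues for the compressible Navier--Stokes system in bounded domains}, Math. Ann., doi:10.1007/s00208-022-02501-w.

\bibitem{DPG} G. Da Prato and P. Grisvard, \emph{Sommes d'op\'erateurs lin\'eaires et \'equations diff\'erentielles op\'erationnelles}, J. Math. Pures Appl. 54 (1975), 305--387.

\bibitem{DLLY} Q. Dong, M. Li, Y. Li and M. Yang, \emph{On the stability of the solutions to compressible Navier--Stokes equations}, arXiv:2609.22749.

\bibitem{FM} F. Fanelli and M. E. Mart\'inez-Martini, \emph{Local well-posedness for viscous heat-conducting fluids with discontinuous densities}, arXiv:2611.11661.

\bibitem{GSY} Z. Guo, Z. Song and M. Yang, \emph{Global well-posedness for the 3D compressible Navier--Stokes equations in optimal Besov space}, arXiv:2509.17005.

\bibitem{GYZ} Z. Guo, M. Yang and Z. Zhang, \emph{On the well-posedness of the compressible Navier--Stokes equations}, arXiv:2409.01031.

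\bibitem{IO21} T. Iwabuchi and T. Ogawa, \emph{Ill-posedness for the Cauchy problem of the two-dimensional compressible Navier--Stokes equations for an ideal gas}, J. Elliptic Parabol. Equ. 7 (2021), 571--587.

\bibitem{IO22} T. Iwabuchi and T. Ogawa, \emph{Ill-posedness for the compressible Navier--Stokes equations under barotropic condition in limiting Besov spaces}, J. Math. Soc. Japan 74 (2022), 353--394.

\bibitem{KY} H. Kozono and M. Yamazaki, \emph{Semilinear heat equations and the Navier--Stokes equation with distributions in new function spaces as initial data}, Comm. Partial Differential Equations 19 (1994), 959--1014.

\bibitem{Lun} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\end{thebibliography}

\end{document}
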